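\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\dtau}{\partial_\tau}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\hb}{\widehat\beta}
\newcommand{\old}[1]{\underline{#1}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\quad}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the existence of weak solutions to a multi-species
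Cahn--Hilliard--Keller--Segel tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Agosti and Signori on global weak
solutions to a tumor growth model with chemotaxis and angiogenesis. It covers two
and three dimensions, nonconstant mobilities, and smooth or singular potentials.
The system is approximated once, by a time discretization in which four scalar
problems are solved in turn. The scheme regularizes neither the potential nor the
chemotactic flux, and the free energy of the coupled system is never used. For
singular potentials we make explicit some bounds on the data which the original
proof uses tacitly, and we show by examples that the initial nutrient does have to
be restricted.
\end{abstract}

\section{Introduction}

Fix a time $T>0$ and a bounded, connected, smooth open set $\Omega\subset\R^d$,
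$d\in\{2,3\}$. In $Q:=\Omega\times(0,T)$ we consider the multiphase
Cahn--Hilliard--Keller--Segel system
\begin{align}
 &\dt\ph-\dive\big(\mm(\ph,u,n)\nabla(\mu-\chi_\ph n)\big)=\cS,\label{sys:1}\\
 &\mu=-\Delta\ph+F'(\ph),\label{sys:2}\\
 &\dt u-\dive\big(\mn(u,c)(\nabla u-\chi_a u\nabla c)\big)=\cS_a,\label{sys:3}\\
 &\dt n-\Delta n=\chi_\ph\ph+\cS_n,\label{sys:4}\\
 &\dt c-\Delta c=\chi_a u+\cS_c.\label{sys:5}
\end{align}
The fluxes in \eqref{sys:1} and \eqref{sys:3} have no normal component on
$\partial\Omega$, and
\begin{equation}\label{sys:6}
 \dn\ph=\dn n=\dn c=0\ \text{ on }\partial\Omega\times(0,T),\qquad
 (\ph,u,n,c)(0)=(\ph^0,u^0,n^0,c^0).
\end{equation}
The unknowns are the tumor fraction $\ph$, its chemical potential $\mu$, the
fraction $u$ of new vasculature, a nutrient $n$, and an angiogenetic factor $c$.
The source $\cS_a$ is logistic. Agosti and Signori \cite{AS}, who write $\ph_a$
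for $u$, obtained the system as a reduction of the model in \cite{ALL}. Their main
result \cite[Thm.~2.4]{AS} is the existence of a global weak solution, with $u^0$
merely of finite entropy.

Our purpose is to prove this result more simply. It is stated as
Theorem~\ref{thm:main} and proved in Section~\ref{sec:ex}. For smooth potentials
we assume nothing beyond \cite{AS}. For singular potentials the statement in
\cite{AS} needs a correction. We use hypotheses weaker than those on which the
original proof relies; see Remark~\ref{rem:sing} and Section~\ref{sec:examples}.

\subsection{Earlier Work and Strategy of the Proof}

The proof in \cite{AS} rests on the free energy of the whole system, which
contains $u\log u-\chi_auc$. To justify the energy estimate, the entropy is
regularized, the flux and the sources are truncated, and a singular potential is
replaced by its Moreau--Yosida approximation. The regularized problem is solved by
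a Galerkin method, which requires its own estimates and limit passage. A
regularization in time then justifies the chain rules, and a Jensen--Ascoli
argument recovers the initial value of $u$.

We know of no other proof of the theorem. The study \cite{CGSS} of a
two-dimensional variant proceeds by formal estimates and refers to \cite{AS} for
the approximation. Related systems, in which the Keller--Segel variable is
attracted by $\ph$ itself, are treated in \cite{RSS} through the coupled energy,
in \cite{GHW} by a semi-Galerkin scheme with several parameters, and in
\cite{LRS}, without logistic damping, in a weaker solution class.

Three observations allow us to dispense with the layers just described.
\begin{enumerate}[label=(\roman*)]
\item \emph{The estimates can be made one after another.} Integrating
\eqref{sys:3} bounds $u$ in $L^2(Q)$. This controls $(\ph,n)$, then $c$, and
finally $\nabla u$, by means of the test function $\log(1+u)$. For the
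Keller--Segel system alone, this chain of estimates is found in Lankeit
\cite[Sec.~3]{La}.
\item \emph{One time step for $u$ is a convex problem with a nonnegative
minimizer}, once it is written for $ue^{-\chi_ac}$. This is the classical Slotboom
substitution; Liu, Wang and Zhou \cite{LWZ} used it to design positive schemes for
the Keller--Segel equations.
\item \emph{The energy estimate for $\ph$ follows from one comparison.} We define
$\ph$ by a minimizing movement in the sense of De Giorgi \cite{DG}, and compare it
with the previous state, corrected so as to have the new mass. The mean value of
$\mu$, which is the usual obstacle in the presence of a mass source, does not
enter this estimate.
\end{enumerate}
Thus the tools are known. Our contribution is the scheme that makes them fit
together, and the comparison in (iii).

\section{Notation, Assumptions and Main Result}

We set $Q_t:=\Omega\times(0,t)$ and
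\[
 H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad
 W:=\{v\in H^2(\Omega):\dn v=0\},\quad Y:=(W^{1,4}(\Omega))^*.
\]
Both $L^1(\Omega)$ and $V^*$ embed continuously in $Y$. The norms of $H$ and
$L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, the mean value of $v$ is
$v_\Omega$, and $(r)_\pm:=\max\{\pm r,0\}$. The exponent $\sigma$ equals $6$ if
$d=3$ and is arbitrary in $[2,\infty)$ if $d=2$, so that
$V\hookrightarrow L^\sigma(\Omega)$. Constants $C$ depend only on the data and on
$\sigma$. We use the Agmon and Gagliardo--Nirenberg inequalities
\begin{equation}\label{interp}
 \|v\|_\infty^2\le C\|v\|_V\|v\|_W,\qquad
 \|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_W,\qquad v\in W,
\end{equation}
and two standard lemmas. The first is the discrete Aubin--Lions lemma of Dreher
and J\"ungel \cite[Thm.~1]{DJ}.

\begin{lemma}\label{lem:AL}
Let $X\subset B\subset Z$ be Banach spaces, the first embedding being compact and
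the second continuous. For $\tau=T/N$, $N\in\mathbb N$, let $v_\tau:(0,T]\to X$ be
constant on each interval $((k-1)\tau,k\tau]$. If
\[
 \|v_\tau\|_{L^1(0,T;X)}+\tau^{-1}\|v_\tau-v_\tau(\cdot-\tau)\|_{L^1(\tau,T;Z)}\le C,
\]
then $(v_\tau)$ is relatively compact in $L^1(0,T;B)$.
\end{lemma}

The second is a classical elliptic regularity result (cf.\ \cite{BS}), whose proof
we recall. For a proper, convex, lower semicontinuous
$\hb:\R\to(-\infty,+\infty]$ we put
\[
 \beta:=\partial\hb,\qquad \Phi(v):=\iO\Big(\frac12|\nabla v|^2+\hb(v)\Big).
\]

\begin{lemma}\label{lem:ell}
Let $6/5<p\le\sigma$ and $f\in L^p(\Omega)$, and let $\ph$ minimize
$\Phi(v)-\iO fv$ over $V$. Then $\ph\in W^{2,p}(\Omega)$, $\dn\ph=0$, and
\[
 \xi:=f+\Delta\ph\in\beta(\ph)\ \text{ a.e.},\qquad \|\xi\|_p\le\|f\|_p .
\]
If $p=2$, then also $\|\Delta\ph\|^2\le-\iO f\Delta\ph$.
\end{lemma}

\begin{proof}
Let $\beta_\eps$ be the Yosida approximation of $\beta$ (see \cite{Br}), and let
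$v_\eps\in V$ solve the strongly monotone Neumann problem
\[
 -\Delta v_\eps+\beta_\eps(v_\eps)=f+\ph-v_\eps=:f_\eps .
\]
Testing by $v_\eps-r_0$, with $r_0\in D(\beta)$, bounds $v_\eps$ in $V$. Next test
by $\gamma_i(\beta_\eps(v_\eps))$, where $\gamma_i$ is the odd, increasing,
Lipschitz function equal to $\min\{s^{p-1},is\}$ for $s\ge0$. The gradient term is
nonnegative, and $i\to\infty$ gives $\|\beta_\eps(v_\eps)\|_p\le\|f_\eps\|_p$.
Hence $v_\eps$ is bounded in $W^{2,p}(\Omega)$, which embeds compactly in
$V\subset L^p(\Omega)\cap L^{p'}(\Omega)$. Along a subsequence, $v_\eps\to v$ in
$V$ and $\beta_\eps(v_\eps)\rightharpoonup\xi$ in $L^p(\Omega)$. Maximal
monotonicity yields $\xi\in\beta(v)$, and $-\Delta v+\xi=f+\ph-v$. So $v$
minimizes the convex functional $w\mapsto\Phi(w)-\iO fw+\frac12\|w-\ph\|^2$, whose
only minimizer is $\ph$. Therefore $v=\ph$, $f_\eps\to f$ in $L^p(\Omega)$, and
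$\|\xi\|_p\le\|f\|_p$. If $p=2$, testing by $-\Delta v_\eps$ gives
$\|\Delta v_\eps\|^2\le-\iO f_\eps\Delta v_\eps$, and we let $\eps\to0$.
\end{proof}

Our assumptions are numbered as in \cite{AS}.
\begin{enumerate}[label=\textbf{A\arabic*},ref=\textbf{A\arabic*}]
\item\label{A1} $F=\hb+\widehat\pi$, with $\hb$ as above and
$\widehat\pi\in C^1(\R)$. The derivative $\pi:=\widehat\pi'$ is locally Lipschitz,
and $|\pi'(r)|\le C(1+|r|^q)$ a.e.\ for some $q\in[0,4)$. For a \emph{smooth
potential}, $F\in C^2(\R)$, $F\ge0$ and $|F'|\le C(F+1)$. For a \emph{singular
potential}, $q=0$.

\item $h(r):=\min\{(r)_+,1\}$.

\item With $\delta_a,\delta_n\in[0,1]$ and $\zeta,\kappa_0,\kappa_\infty>0$,
\begin{gather*}
 \cS_a(\ph,u,c):=\vartheta(\ph,c)(\kappa_0u-\kappa_\infty u^2),\qquad
 \vartheta(\ph,c):=(c-\delta_a)_+(1-h(\ph))+\zeta,\\
 \cS_c(\ph,u,n,c):=h(\ph)(\delta_n-n)_+(1-c)-uc.
\end{gather*}

\item\label{A4} Let $\tilde n:=h(n)$ for a smooth potential and $\tilde n:=n$ for
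a singular one. With $m>0$,
\begin{gather*}
 \cS(\ph,n):=\cH(\ph,n)-m\ph,\qquad \cH(\ph,n):=(\tilde n-\delta_n)_+h(\ph),\\
 \cS_n(\ph,u,n):=(1-\tilde n)(1-h(\ph)+u)-\ph\tilde n.
\end{gather*}
In the singular case only, there are constants $\alpha\ge0$, $\nu_-^0\le0$ and
$\nu_+^0\ge1$ such that $D(\beta)\subset[-\alpha,\infty)$ and
$\nu_-^0\le n^0\le\nu_+^0$. We then put
\[
 \nu_\pm(t):=\chi_\ph+(\nu_\pm^0-\chi_\ph)e^{\alpha t},\qquad K:=\nu_+(T)-\delta_n,
\]
and require the compatibility condition
\begin{equation}\label{compat}
 (\ph^0)_\Omega\in\operatorname{int}D(\beta),\qquad
 [0,K/m]\subset\overline{D(\beta)}.
\end{equation}

\item $\mm$ and $\mn$ are continuous, and $0<m_0\le\mm,\mn\le M$ whenever $u\ge0$.

\item\label{A6} $\chi_a\in(0,1)$ and $\chi_\ph\ge0$; in the singular case,
$\chi_\ph\in(0,1)$.
\end{enumerate}

\begin{theorem}[Existence of weak solutions, $d\in\{2,3\}$]\label{thm:main}
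Assume \ref{A1}--\ref{A6} and
\[
 \ph^0,n^0,c^0\in V,\quad F(\ph^0)\in L^1(\Omega),\quad 0\le c^0\le1,\quad
 u^0\ge0,\quad u^0\log u^0\in L^1(\Omega).
\]
Then there are functions
\begin{align*}
 &\ph\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^4(0,T;W)
      \cap L^2(0,T;W^{2,\sigma}(\Omega)),\\
 &\mu\in L^2(0,T;V),\qquad \xi\in L^2(0,T;L^\sigma(\Omega)),\\
 &u\in W^{1,1}(0,T;Y)\cap L^{4/3}(0,T;W^{1,4/3}(\Omega)),\\
 &n,c\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),
\end{align*}
with $u\ge0$, $0\le c\le1$, $u\log u\in L^\infty(0,T;L^1(\Omega))$ and
$u^2\log u\in L^1(Q)$, which solve \eqref{sys:1}--\eqref{sys:6} in the following
sense. Equations \eqref{sys:4}, \eqref{sys:5} and
\begin{equation}\label{wf:mu}
 \mu=-\Delta\ph+\xi+\pi(\ph),\qquad \xi\in\beta(\ph),
\end{equation}
hold a.e.\ in $Q$. For a.e.\ $t\in(0,T)$, all $v\in V$ and all
$w\in W^{1,4}(\Omega)$,
\begin{gather}
 \langle\dt\ph,v\rangle+\iO\mm(\ph,u,n)\nabla(\mu-\chi_\ph n)\cdot\nabla v
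 =\iO\cS v,\label{wf:ph}\\
 \iO u(t)w+\int_{Q_t}\mn(u,c)(\nabla u-\chi_au\nabla c)\cdot\nabla w
 =\iO u^0w+\int_{Q_t}\cS_aw.\label{wf:u}
\end{gather}
The initial values are attained in $H$ by $\ph,n,c$, and in $Y$ by $u$. In the
singular case, $\nu_-\le n\le\nu_+$ a.e.\ in $Q$.
\end{theorem}

\begin{remark}
This contains every conclusion of \cite[Thm.~2.4]{AS}. There, $u$ lies in
$C^0([0,T];Y)$, its gradient lies in $L^{(d+2)/(d+1)}(Q)$, and
$w\in W^{1,d+2}(\Omega)$. We obtain absolute continuity in time and, for $d=3$,
the exponent $4/3$ in place of $5/4$.
\end{remark}

\begin{remark}\label{rem:sing}
For singular potentials, \cite{AS} requires that
\begin{equation}\label{compat:AS}
 -\|\cH\|_\infty/m-((\ph^0)_\Omega)_-\quad\text{and}\quad
 \|\cH\|_\infty/m+((\ph^0)_\Omega)_+\quad\text{lie in }\operatorname{int}D(\beta).
\end{equation}
Since $\cH$ is unbounded on $\R^2$, this presupposes a range for $n$. The range
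used in \cite{AS} is $[0,1]$. It comes from a maximum principle which needs
$0\le n^0\le1$ and $\ph\ge0$ (see also \cite[Rem.~2.5]{AS}), although the theorem
lists only $n^0\in V$. Section~\ref{sec:examples} shows that $n^0\in V$ is not
enough.

The setting used in \cite{AS} is the case $\alpha=0$, $\nu_-\equiv0$,
$\nu_+\equiv1$, $K=1-\delta_n$ of \ref{A4}. In general $K$ is the a priori bound
for $\cH$, and \eqref{compat:AS} with $\|\cH\|_\infty=K$ implies \eqref{compat}.
Unlike \eqref{compat:AS}, condition \eqref{compat} can hold when
$\overline{D(\beta)}=[0,1]$, as for the logarithmic, double obstacle and
single-well potentials of \cite{AS}. For $0\le n^0\le1$ it then reads
$0<(\ph^0)_\Omega<1$ and $m\ge1-\delta_n$.

If $D(\beta)$ contains negative numbers, the approximation in \cite{AS} leads to
\eqref{sys:4} with $(\ph)_+$ in place of $\ph$. Our proof covers that variant too,
with $\alpha=0$ in the definition of $\nu_\pm$ and no lower bound on $D(\beta)$,
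because this bound is used only in the last step.
\end{remark}

\section{Existence of Weak Solutions}\label{sec:ex}

Two conventions let us treat all potentials together. First, in the singular case
we let $\tilde n$ denote the projection of $n$ onto $[\nu_-(T),\nu_+(T)]$. The
last step of the proof shows that this cut-off is inactive. With $K:=1$ in the
smooth case, \eqref{compat} now always holds, and for $u\ge0$ and $0\le c\le1$ we
have
\begin{equation}\label{growth}
 0\le\cH\le K,\qquad \zeta\le\vartheta\le1+\zeta,\qquad
 |\cS_n|+|\cS_c|\le C(1+|\ph|+u+|n|).
\end{equation}
Second, we fix $\lambda\ge1$ so large that $G(r):=F(r)+\lambda(1+r^2)$ satisfies
$G(r)\ge1+r^2$ and
\begin{equation}\label{G}
 |G'|\le CG\ \text{ in the smooth case},\qquad
 G\text{ is convex in the singular case}.
\end{equation}
The only energy we need is
\[
 \cE(v):=\iO\Big(\frac12|\nabla v|^2+G(v)\Big)\ge|\Omega|+\frac12\|v\|_V^2 .
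\]

\subsection{Approximation}

Let $\tau=T/N$, where $N$ is large in terms of the data. We start from
\[
 (\ph_0,u_0,n_0,c_0):=(\ph^0,\min\{u^0,N\},n^0,c^0).
\]
At step $k\in\{1,\dots,N\}$ we write $v$ for $v_k$, $\old v$ for $v_{k-1}$, and
$\dtau v:=(v-\old v)/\tau$. Likewise $\old\mm$, $\old\mn$, $\old\cS$, $\old\cH$
are evaluated at step $k-1$. Suppose that $\old\ph,\old n,\old c\in V$,
$\cE(\old\ph)<\infty$, $0\le\old u\in H$ and $0\le\old c\le1$. We construct
$n,c,\ph\in W$, $u,\mu\in V$ and $\xi\in H$, with the same properties, such that
for all $v\in V$
\begin{align}
 &\dtau n-\Delta n=\chi_\ph\old\ph+\cS_n(\old\ph,\old u,\old n),\label{d:n}\\
 &\dtau c-\Delta c=\chi_a\old u+\cS_c(\old\ph,\old u,\old n,c),\label{d:c}\\
 &\iO\dtau u\,v+\iO\old\mn(\nabla u-\chi_au\nabla c)\cdot\nabla v
   =\iO\cS_a(\old\ph,u,c)v,\label{d:u}\\
 &\iO\dtau\ph\,v+\iO\old\mm\nabla\big(\mu-\chi_\ph\old n
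   +2\lambda(\ph-\old\ph)\big)\cdot\nabla v=\iO\old\cS v,\label{d:ph}\\
 &\mu=-\Delta\ph+\xi+\pi(\ph),\qquad\xi\in\beta(\ph).\label{d:mu}
\end{align}

\step{The chemicals}
Equation \eqref{d:n} is a linear Neumann problem with datum in $H$, so it has a
solution $n\in W$. Equation \eqref{d:c} reads
\[
 \tau^{-1}(c-\old c)+b(c-1)+\old u(c-\chi_a)-\Delta c=0,\qquad
 b:=h(\old\ph)(\delta_n-\old n)_+ .
\]
As $b,\old u\in H$ are nonnegative and $V\subset L^4(\Omega)$, the Lax--Milgram
lemma gives a solution $c\in V$. Since $\old c$, $1$ and $\chi_a$ lie in $[0,1]$,
testing by $(c-1)_+$ and by $-(c)_-$ shows that $0\le c\le1$. Then
$\Delta c\in H$, so $c\in W$.

\step{The vasculature}
Put $\rho:=e^{\chi_ac}\in[1,e]$ and $\vartheta:=\vartheta(\old\ph,c)$. For
$\tau\kappa_0(1+\zeta)<1$, the functional
\[
 w\mapsto\iO\Big(\frac{\old\mn\rho}2|\nabla w|^2
 +\frac\rho2\Big(\frac1\tau-\kappa_0\vartheta\Big)w^2
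 +\frac{\kappa_\infty\vartheta\rho^2}3|w|^3-\frac1\tau\old u\,w\Big)
\]
is convex, coercive and $C^1$ on $V$. It does not increase when $w$ is replaced by
$|w|$, so it has a minimizer $w\ge0$. Let $u:=\rho w\ge0$. Since $w$ and
$\nabla c$ are in $L^4(\Omega)$, we have $u\in V$ and
$\rho\nabla w=\nabla u-\chi_au\nabla c$. Thus the Euler--Lagrange equation is
\eqref{d:u}.

\step{The tumor mass}
Let $g:=\old\ph+\tau\old\cS$ and $y_0:=(\ph^0)_\Omega$. Equation \eqref{d:ph}
prescribes for $\ph$ the mean value
\[
 y_k:=g_\Omega=(1-m\tau)y_{k-1}+\tau\old\cH_\Omega .
\]
By induction, $y_k=sy_0+(1-s)r$ with $s=(1-m\tau)^k\in[e^{-2mT},1]$ and some
$r\in[0,K/m]$. By \eqref{compat}, all such combinations form a compact subset of
$\operatorname{int}D(\beta)$. Hence there is $\delta>0$, independent of $k\ge0$
and $\tau$, such that
\begin{equation}\label{mean}
 |\hb|+G\le C\ \text{ on }[y_k-\delta,y_k+\delta],\qquad\text{and}\qquad
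 |y_k-y_{k-1}|\le C\tau\ \text{ for }k\ge1.
\end{equation}

\step{The tumor phase}
For $w\in H$ with zero mean, let $\cN w\in V$ be the zero-mean solution of
$\iO\old\mm\nabla\cN w\cdot\nabla v=\iO wv$ for all $v\in V$. Put
$\|w\|_*^2:=\iO w\,\cN w=\iO\old\mm|\nabla\cN w|^2$. This norm depends on $k$, but
the following bounds do not:
\begin{equation}\label{star}
 \|w\|_*\le C\|w\|,\qquad \iO wv\le\sqrt M\,\|w\|_*\|\nabla v\|.
\end{equation}
With $\psi:=\chi_\ph\old n+2\lambda\old\ph$, let $\ph$ minimize
\[
 J(v):=\cE(v)-\iO\psi v+\frac1{2\tau}\|v-g\|_*^2
 \qquad\text{over }\{v\in V:v_\Omega=y_k\}.
\]
A minimizer exists because $J$ is coercive, finite at the constant $y_k$, and
weakly lower semicontinuous by Rellich's theorem and Fatou's lemma.

To derive its equation, set
\[
 z:=-\tau^{-1}\cN(\ph-g),\qquad f_0:=z+\psi-2\lambda\ph-\pi(\ph).
\]
Since $|\pi(r)|\le C(1+|r|^{q+1})$ and $V\subset L^6(\Omega)$, we have
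$f_0\in L^{6/5}(\Omega)\subset V^*$, and the derivative of $J-\Phi$ at $\ph$ along
zero-mean directions is $-f_0$. Compare $\ph$ with $\ph+s(v-\ph)$, use the
convexity of $\Phi$, and let $s\downarrow0$. This shows that $\ph$ attains
$j(y_k)$, where
\[
 j(y):=\inf\Big\{\Phi(v)-\iO f_0v:\ v\in V,\ v_\Omega=y\Big\}.
\]
The function $j$ is convex, it is never $-\infty$ by the Jensen and Poincar\'e
inequalities, and it is finite near $y_k$ by \eqref{mean}. So it has a subgradient
$|\Omega|\ell$ at $y_k$. With $\mu:=z+\psi-2\lambda\ph+\ell\in V$, it follows that
\begin{equation}\label{min}
 \ph\ \text{ minimizes }\ \Phi(v)-\iO fv\ \text{ over all of }V,\qquad
 f:=f_0+\ell=\mu-\pi(\ph).
\end{equation}
The definition of $z$ is precisely \eqref{d:ph}. Lemma~\ref{lem:ell} gives
$\ph\in W$ and \eqref{d:mu} as soon as $f\in H$.

That $f\in H$ is clear unless $d=3$ and $q>2$, in which case we bootstrap. If
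$\ph\in L^s(\Omega)$ with $s\ge6$, the lemma applies with
$p=\min\{2,s/(q+1)\}>6/5$. If $p<3/2$, the Sobolev embedding of $W^{2,p}(\Omega)$
replaces $1/s$ by $(q+1)/s-2/3\le1/s-(4-q)/6$. So $p\ge3/2$ after finitely many
rounds. Then $\ph\in L^s(\Omega)$ for all finite $s$, and $f\in H$.

\medskip
The scheme is now well defined. In the following estimates, a sequence $(v_k)$ is
identified with the function equal to $v_k$ on $((k-1)\tau,k\tau]$, and $C$ does
not depend on $k$ or $\tau$.

\step{First estimate}
Let $\kappa:=\zeta\kappa_\infty/2$. By \eqref{growth},
\begin{equation}\label{logistic}
 \cS_a\le C-\kappa u^2,\qquad \cS_a\log(1+u)\le C-\kappa u^2\log(1+u).
\end{equation}
Taking $v=1$ in \eqref{d:u} gives $\dtau\iO u+\kappa\|u\|^2\le C$. We sum over $k$
and note that $\tau\|u_0\|^2\le T\|u^0\|_1$, to obtain
\begin{equation}\label{est:1}
 \|u\|_{L^2(Q)}+\|\old u\|_{L^2(Q)}\le C.
\end{equation}

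\step{Second estimate}
We correct $\old\ph$ to a function $\ph^\sharp$ with mean value $y_k$:
\[
 \ph^\sharp:=
 \begin{cases}
  \old\ph+y_k-y_{k-1}&\text{in the smooth case},\\
  (1-s)\old\ph+s(y_{k-1}\pm\delta)&\text{in the singular case}.
 \end{cases}
\]
Here $s:=|y_k-y_{k-1}|/\delta\le C\tau\le1$, and the sign is that of
$y_k-y_{k-1}$. By \eqref{G}, we have $G(r+r')\le e^{C|r'|}G(r)$ in the first case,
and $\cE$ is convex in the second. In both cases \eqref{mean} gives
\begin{equation}\label{comp}
 \cE(\ph^\sharp)\le(1+C\tau)\cE(\old\ph),\qquad
 \|\ph^\sharp-g\|^2\le C\tau^2\cE(\old\ph).
\end{equation}
From $J(\ph)\le J(\ph^\sharp)$ and \eqref{star},
\[
 \cE(\ph)+\frac{\|\ph-g\|_*^2}{2\tau}
 \le\cE(\ph^\sharp)+\frac{\|\ph^\sharp-g\|_*^2}{2\tau}
 +\sqrt M\,\|\nabla\psi\|\big(\|\ph-g\|_*+\|\ph^\sharp-g\|_*\big).
\]
Since $\|\ph-g\|_*^2\ge m_0\tau^2\|\nabla z\|^2$, Young's inequality and
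\eqref{comp} yield
\begin{equation}\label{energy}
 \dtau\cE(\ph)+\frac{m_0}4\|\nabla z\|^2\le C\big(\cE(\old\ph)+\|\old n\|_V^2\big).
\end{equation}
Next, write \eqref{d:n} or \eqref{d:c} as $\dtau v+(v-\Delta v)=R+v$, where $R$ is
the right-hand side, and take squared norms in $H$. The cross term is
$2(\dtau v,v)_V\ge\dtau\|v\|_V^2$. So, by \eqref{growth}, for $v=n$ and for $v=c$,
\[
 \dtau\|v\|_V^2+\|\dtau v\|^2+\|v-\Delta v\|^2
 \le C\big(\cE(\old\ph)+\|\old u\|^2+\|\old n\|^2+\|v\|^2\big).
\]
We add these two inequalities to \eqref{energy}, and apply \eqref{est:1} and the
discrete Gronwall lemma. Using also $\nabla\mu=\nabla(z+\psi-2\lambda\ph)$,
equation \eqref{d:ph} and elliptic regularity, we find
\begin{equation}\label{est:2}
\begin{split}
 &\|(\ph,n,c)\|_{L^\infty(0,T;V)}+\|\nabla\mu\|_{L^2(Q)}+\|\dtau\ph\|_{L^2(0,T;V^*)}\\
 &\qquad+\|(n,c)\|_{L^2(0,T;W)}+\|(\dtau n,\dtau c)\|_{L^2(Q)}\le C.
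\end{split}
\end{equation}

\step{Third estimate}
As $0\le c\le1$, \eqref{interp} and \eqref{est:2} bound $\nabla c$ in $L^4(Q)$.
Take $v=\log(1+u)\in V$ in \eqref{d:u}. This is $\eta'(u)$ for the convex function
$\eta(r):=(1+r)\log(1+r)-r\ge0$. By \eqref{logistic} and Young's inequality,
\[
 \dtau\iO\eta(u)+\frac{m_0}2\iO\frac{|\nabla u|^2}{1+u}+\kappa\iO u^2\log(1+u)
 \le C+\frac M2\iO u|\nabla c|^2 .
\]
The right-hand side is bounded in $L^1(0,T)$ by \eqref{est:1}, and
$\eta(u_0)\le\eta(u^0)\in L^1(\Omega)$. We sum over $k$ and write $\nabla u$ as
the product of $(1+u)^{-1/2}\nabla u$, bounded in $L^2(Q)$, and $(1+u)^{1/2}$,
bounded in $L^4(Q)$. This gives
\begin{equation}\label{est:3}
 \|\eta(u)\|_{L^\infty(0,T;L^1(\Omega))}+\|u^2\log(1+u)\|_{L^1(Q)}
 +\|\nabla u\|_{L^{4/3}(Q)}\le C.
\end{equation}
The flux in \eqref{d:u} is therefore bounded in $L^{4/3}(Q)$, and the source in
$L^1(Q)$. Hence
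\begin{equation}\label{est:3b}
 \|\dtau u\|_{L^1(0,T;Y)}\le C.
\end{equation}

\step{Fourth estimate}
We return to \eqref{min} at a fixed step, now knowing that $\|\ph\|_V\le C$. Since
$\ph\in W\subset L^\infty(\Omega)$, we have $f\in V$, and Lemma~\ref{lem:ell}
gives $\|\Delta\ph\|^2\le\iO\nabla f\cdot\nabla\ph$. Together with \ref{A1} and
\eqref{interp}, this shows that
\[
 \|\ph\|_W^2\le C(1+\|\nabla f\|),\qquad
 \|\nabla f\|\le\|\nabla\mu\|+C\big(1+\|\ph\|_W^{q/2}\big).
\]
Because $q/2<2$, we get $\|\ph\|_W^2+\|\nabla f\|\le C(1+\|\nabla\mu\|)$.

The mean value of $f$ is controlled by a variational form of the usual argument
(cf.\ \cite{KNP,MZ}). Compare $\ph$ in \eqref{min} with the constants
$y_k\pm\delta$. Jensen's inequality gives $\Phi(\ph)\ge|\Omega|\hb(y_k)$, so by
\eqref{mean} and Poincar\'e's inequality,
\[
 \pm\delta\iO f\le|\Omega|\big(\hb(y_k\pm\delta)-\hb(y_k)\big)+\iO f(\ph-\ph_\Omega)
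 \le C(1+\|\nabla f\|).
\]
Thus $\|f\|_V\le C(1+\|\nabla\mu\|)$. Moreover $|\mu_\Omega|\le|f_\Omega|+C$,
since $\|\pi(\ph)\|_1\le C$. Lemma~\ref{lem:ell} with $p=\sigma$, linear elliptic
regularity and \eqref{est:2} now give
\begin{equation}\label{est:4}
 \|\ph\|_{L^4(0,T;W)\cap L^2(0,T;W^{2,\sigma}(\Omega))}+\|\mu\|_{L^2(0,T;V)}
 +\|\xi\|_{L^2(0,T;L^\sigma(\Omega))}+\|\pi(\ph)\|_{L^2(Q)}\le C.
\end{equation}

\subsection{Passing to the Limit}

We now mark the discrete solutions with the subscript $\tau$ and let $\tau\to0$
along subsequences.

\step{Compactness}
By \eqref{est:1} and \eqref{est:2}--\eqref{est:3b}, Lemma~\ref{lem:AL} applies to
each of $\ph_\tau,u_\tau,n_\tau,c_\tau$, with $X=W^{1,4/3}(\Omega)$,
$B=L^1(\Omega)$ and $Z=Y$. So these functions converge to limits $\ph,u,n,c$ in
$L^1(Q)$, a.e.\ in $Q$, and in $L^1(\Omega)$ at a.e.\ time. By the continuity of
translations in $L^1$, the underlined functions converge to the same limits, in
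$L^1(Q)$ and a.e. Clearly $u\ge0$ and $0\le c\le1$.

The bound \eqref{est:3} makes $u_\tau^2$ uniformly integrable, so $u_\tau\to u$ in
$L^2(Q)$ by Vitali's theorem. Likewise $\ph_\tau\to\ph$ in $L^2(Q)$. Let $\mu$ and
$\xi$ be weak limits of $\mu_\tau$ and $\xi_\tau$. Weak compactness and Fatou's
lemma give all the regularity claimed in the theorem, except that of the time
derivatives.

\step{The equations}
The right-hand sides of \eqref{d:n} and \eqref{d:c}, as well as $\old\cS_\tau$ and
$\pi(\ph_\tau)$, are bounded in $L^2(Q)$ and converge a.e. Hence they converge
weakly in $L^2(Q)$. In particular \eqref{wf:mu} holds, the inclusion following from
maximal monotonicity and the strong convergence of $\ph_\tau$. The source in
\eqref{d:u} converges in $L^1(Q)$.

The mobilities converge boundedly a.e. In $L^2(Q)$ we have
$\nabla\old n_\tau\rightharpoonup\nabla n$ and
$\nabla(\ph_\tau-\old\ph_\tau)\rightharpoonup0$. So the flux in \eqref{d:ph}
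converges weakly in $L^2(Q)$ to the flux in \eqref{wf:ph}. Since $u_\tau\to u$ in
$L^2(Q)$ and $\nabla c_\tau\rightharpoonup\nabla c$ in $L^4(Q)$, the flux in
\eqref{d:u} converges weakly in $L^{4/3}(Q)$ to the flux in \eqref{wf:u}.

Thus each of \eqref{d:n}--\eqref{d:ph} has the form $\dtau v_\tau=R_\tau$, where
$\langle R_\tau,w\rangle\rightharpoonup\langle R,w\rangle$ in $L^1(0,T)$ for every
$w\in W^{1,4}(\Omega)$, and $\dt v=R$ is the desired equation. Summation gives
\[
 \iO(v_\tau(t)-v_0)w=\int_0^{\tau\lceil t/\tau\rceil}\langle R_\tau,w\rangle .
\]
Weakly convergent sequences in $L^1(0,T)$ are uniformly integrable, and
$v_0\to v^0$ in $L^1(\Omega)$. Therefore
\[
 v(t)=v^0+\int_0^tR\qquad\text{in $Y$, for a.e.\ }t\in(0,T).
\]
Here $R$ belongs to $L^2(0,T;V^*)$ for $v=\ph$, to $L^1(0,T;Y)$ for $v=u$, and to
$L^2(Q)$ for $v=n,c$. This identity gives at once the four evolution equations,
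the regularity of the time derivatives, and the initial conditions. The proof is
complete for smooth potentials.

\step{Minimum and maximum principles}
For singular potentials it remains to show that $\tilde n=n$. By \eqref{wf:mu} we
have $\ph\in D(\beta)$, hence $\ph\ge-\alpha$, a.e. The right-hand side of
\eqref{sys:4} is
\[
 R=(1-\tilde n)(1-h(\ph)+u)-\ph(\tilde n-\chi_\ph),
\]
and $\nu_\pm'=\alpha(\nu_\pm-\chi_\ph)$. Where $n>\nu_+$, we have
$1\le\tilde n\le n$, so $R-\nu_+'\le\alpha(n-\nu_+)$. Where $n<\nu_-$, we have
$n\le\tilde n\le0$, so $R-\nu_-'\ge\alpha(n-\nu_-)$. Testing the equation
accordingly, we see that both $v=(n-\nu_+)_+$ and $v=(n-\nu_-)_-$ satisfy
\[
 \frac{d}{dt}\|v\|^2\le2\alpha\|v\|^2,\qquad v(0)=0.
\]
Hence $\nu_-(T)\le\nu_-\le n\le\nu_+\le\nu_+(T)$, and $\tilde n=n$. This proves
Theorem~\ref{thm:main}.\qed

\section{The Initial Nutrient for Singular Potentials}\label{sec:examples}

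This section is not needed for the proof. It justifies the claim in
Remark~\ref{rem:sing} that $n^0\in V$ alone does not suffice. Let
$\mm\equiv\mn\equiv1$, and let $F$ be the indicator function of $[-1,1]$, which is
an admissible singular potential in \cite{AS}. By a solution we mean one with the
properties listed in \cite[Thm.~2.4]{AS}.

\step{The bound for $\cH$ must depend on $n^0$}
Take $m=4$, $\ph^0\equiv1/2$, $u^0\equiv0$ and $n^0\equiv L>e^T$. Then
\eqref{compat:AS} holds with $\|\cH\|_\infty=1-\delta_n$. Suppose that a solution
exists. Taking $w=1$ in \eqref{wf:u} and applying Gronwall's lemma gives $u=0$.
Hence $\dt n-\Delta n+bn\ge0$ with $b:=1-h(\ph)+\ph\in[0,1]$, and $n\ge Le^{-t}$
by comparison. Since $h(\ph)\ge\ph$, taking $v=1$ in \eqref{wf:ph} gives
$\ph_\Omega'\ge(Le^{-T}-5)\ph_\Omega$. For large $L$ this contradicts $\ph\le1$.

\step{An upper bound for $n^0$ is not enough}
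Take $d=3$, $0\in\Omega$, $\ph^0\equiv0$, and
\[
 n^0=-|x|^{-1/3}\in V,\qquad u^0=|x|^{-17/6},
\]
so that $u^0\log u^0\in L^1(\Omega)$. Suppose that a solution exists. The maximum
principle above, with $\tilde n=n$ and $\alpha=\nu_+^0=1$, gives $n\le\nu_+(T)$.
So $\cH$ is bounded independently of $m$, and \eqref{compat:AS} holds for
large~$m$.

Let $z:=1+\nu_+(T)-n\ge1$. Equation \eqref{sys:4} and $u\in L^2(Q)$ give
$zu\in L^2(Q)$, hence $z\cS_a\in L^1(Q)$. An integration by parts (cf.\ \cite{LV})
gives
\[
 \iO\frac{|\nabla z|^4}{z^2}=\iO\frac{\dive(|\nabla z|^2\nabla z)}z
 \le C\Big(\iO\frac{|\nabla z|^4}{z^2}\Big)^{1/2}\|z\|_W ,
\]
so $\nabla\sqrt z\in L^4(Q)$. For $i\in\mathbb N$ put
$w_i:=i\arctan(\sqrt z/i)\in L^\infty(Q)$. Then $0\le w_i\le z$, the sequence
$(w_i)$ is bounded in $H^1(0,T;H)\cap L^2(0,T;W)$, and $(\nabla w_i)$ is bounded
in $L^4(Q)$. Also $\nabla c\in L^4(Q)$ by \eqref{interp}.

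For $\omega\in C^1([0,T];W)$ with $\omega(T)=0$, \eqref{wf:u} implies
\[
 -\iO u^0\omega(0)=\int_Qu\,(\dt\omega+\Delta\omega+\chi_a\nabla c\cdot\nabla\omega)
 +\int_Q\cS_a\omega .
\]
Reflecting and mollifying $w_i$ in time extends this identity to
$\omega=(T-t)w_i$. The right-hand side is then bounded uniformly in $i$, so
Fatou's lemma gives $u^0\sqrt{z(0)}\in L^1(\Omega)$. But
$u^0\sqrt{z(0)}\ge|x|^{-3}$, a contradiction.

\end{document}
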